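\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Polynomials in Several Variables Whose High Powers\\ Have Non-negative Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the real Laurent polynomials $f$, in any number of variables and with any Newton polytope, for which $f^m$ has non-negative coefficients once $m$ is large. This extends the one-variable theorem of Michelen and Sahasrabudhe and answers two questions of Tan and To. The classification holds for convolution powers on every abelian group. For integer coefficients and fixed support, it comes with a threshold for $m$ that is polynomial in the height of $f$. We also classify the Hermitian polynomials that have a power equal to a squared norm, which answers a question of D'Angelo.
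\end{abstract}

\section{Introduction}

When a finite array of real numbers is convolved with itself many times, its negative entries may be washed out or may survive forever. This paper is about telling the two cases apart. In terms of generating functions, the question is the following.
\begin{center}
Which $f\in\R[x_1^{\pm1},\dots,x_n^{\pm1}]$ have no negative coefficient in $f^m$, for every large $m$?
\end{center}
Such an $f$ is called \emph{eventually non-negative}.

Questions of this kind descend from P\'olya's theorem \cite{polya} on positive forms. Handelman \cite{han86} determined when $p^mq$ has non-negative coefficients for large $m$, given that $p$ does. He also showed \cite{han92} that $f$ is eventually non-negative as soon as one power of $f$ has non-negative coefficients and $f(1,\dots,1)>0$. In one variable, De Angelis \cite{da03}, and later Bergweiler, Eremenko and Sokal \cite{bes}, characterized the polynomials whose high powers have strictly positive coefficients. Michelen and Sahasrabudhe then settled the non-negative case.

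\begin{theorem}[\cite{ms}]\label{thm:ms}
Let $f=\sum_{i=0}^d c_ix^i$ be a non-constant real polynomial with $c_0c_d\ne0$ that is not a polynomial in $x^\ell$ for any $\ell\ge2$. Then $f$ is eventually non-negative if and only if $c_0,c_d>0$, we have $|f(z)|<f(|z|)$ for $z\in\C\setminus\R_{\ge0}$, and, in both $f$ and $x^df(1/x)$, each exponent with a negative coefficient is a sum of exponents with positive coefficients.
\end{theorem}

In several variables the strongest results that we know of are those of Tan and To \cite{tt18,tt19}. They assume that the Newton polytope $P$ of $f$ is smooth, and decide when $f$ is \emph{eventually fully positive}, meaning that for large $m$ every lattice point of $mP$ carries a positive coefficient of $f^m$. In \cite{tt19} they ask for a treatment of non-negative coefficients, and for a treatment of polytopes that are not smooth. We supply both.

The first guess is to impose the covering condition of Theorem~\ref{thm:ms} at every vertex of $P$. To see that this is too little, consider
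\begin{equation}\label{eq:example}
f=(1+x)^2(1+y^2)(1+y^3)+y(1-x)^2 .
\end{equation}
The only negative term is $-2xy$, and from each vertex it can be reached by adding positive terms. Also $|f(x,y)|<f(|x|,|y|)$ on $(\C^\times)^2$ unless $x,y>0$ (see Section~\ref{sec:threshold}). Yet the coefficient of $y$ in $f^m$ is $m(1+x)^{2m-2}(1-x)^2$, which vanishes at $x=1$ and so has a negative coefficient. The obstruction sits along an edge. We shall therefore need a covering condition at every face, in which whole layers of $f$ play the part of single terms.

We work in a finitely generated abelian group $G$. The reader loses little by taking $G=\Z^n$ throughout. Let $f=\sum_{a\in A}c_ax^a$ be a non-zero element of the group algebra $\R[G]$, with support $A$. A \emph{character} is a homomorphism $z\colon G\to\C^\times$, written $a\mapsto z^a$, and $f(z):=\sum c_az^a$. A character is \emph{positive} if its values are positive reals. For $G=\Z^n$, characters are the points of $(\C^\times)^n$.

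Write $\bar a$ for the image of $a$ in $G\otimes\R$. The \emph{Newton polytope} $P$ is the convex hull of $\{\bar a:a\in A\}$. Its faces include the vertices and $P$ itself, but not the empty set. For a face $F$, let $f_F$ be the sum of the terms of $f$ with $\bar a\in F$, and let $\Lambda_F$ be the group generated by the differences of elements of $\supp f_F$.

\begin{definition}
We call $f$ \emph{strongly positive} if $f(r)>0$ for all positive characters $r$, and $|f(z)|<f(|z|)$ for all characters $z$ such that the phases $z^a/|z^a|$, $a\in A$, are not all equal.
\end{definition}

\begin{definition}
Given a face $F$, multiply $f$ by a monomial so that $0\in\supp f_F$. For a coset $\gamma\in G/\Lambda_F$, the \emph{layer} $f_\gamma$ is the sum of the terms of $f$ with exponent in $\gamma$. In particular $f_0=f_F$. Put
\[
S_F:=\{\gamma\ne0: f_Ff_\gamma\ne0\},\qquad
S_F^+:=\{\gamma\ne 0: f_\gamma(r)>0\text{ for all positive characters }r\}.
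\]
We say that $f$ has the \emph{positive covering property at $F$} if every element of $S_F$ is a sum of elements of $S_F^+$, with repetition allowed.
\end{definition}

The choice of monomial does not matter. If $G=\Z^n$, then $f_Ff_\gamma\neq0$ just says that $f_\gamma\ne0$. At a vertex the layers are then single terms, and we recover the condition of Michelen and Sahasrabudhe. Thus Theorem~\ref{thm:ms} is the case $G=\Z$ of our main theorem.

\begin{theorem}\label{thm:main}
A non-zero $f\in\R[G]$ is eventually non-negative if and only if, for every face $F$ of its Newton polytope, $f_F$ is strongly positive and $f$ has the positive covering property at $F$.
\end{theorem}

Passing to the subgroup generated by the support, this covers finitely supported signed measures on any abelian group, and so also polynomials with real exponents. For rational coefficients, Tarski's theorem shows that the criterion is decidable. The proof also tells us which coefficients are positive.

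\begin{corollary}\label{cor:full}
Let $G=\Z^n$. If $f$ is eventually non-negative, then for all large $m$ the support of $f^m$ is the $m$-fold sumset $A+\dots+A$. Moreover, $f$ is eventually fully positive if and only if it satisfies the conditions of Theorem~\ref{thm:main} and, for each vertex $v$ of $P$, every lattice point of the cone spanned by $P-v$ is a sum of elements of $A-v$.
\end{corollary}

Next we bound how long one must wait. We know of no earlier bound of this kind, even in one variable.

\begin{theorem}\label{thm:threshold}
For every finite $A\subset G$ there is a constant $C(A)$ with the following property. If $f$ is eventually non-negative, with support $A$ and integer coefficients of absolute value at most $H$, where $H\geq 2$, then $f^m$ has non-negative coefficients for all $m\ge H^{C(A)}$. No single constant works for all $A\subset\Z^2$.
\end{theorem}

We do not determine the best value of $C(A)$.

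Finally, our problem is the diagonal case of one in complex analysis. A polynomial $R(z,\bar w)=\sum c_{\alpha\beta}z^\alpha\bar w^\beta$ on $\C^n\times\C^n$ is \emph{Hermitian} if the matrix $(c_{\alpha\beta})$ is Hermitian. It is a \emph{squared norm} if this matrix is positive semidefinite, that is, if $R(z,\bar z)=\sum|h_j(z)|^2$ for some polynomials $h_j$. So $f(z_1\bar w_1,\dots,z_n\bar w_n)$ is a squared norm exactly when the polynomial $f$ has non-negative coefficients. D'Angelo \cite[Analogue~3]{dangelo} asked for necessary and sufficient conditions for a non-negative $R$ to have a power that is a squared norm. Catlin and D'Angelo \cite{cd} had given a sufficient condition on compact manifolds; see also \cite{dv}. Tan and To \cite{tt19} point out that a version of this result for singular varieties is missing.

To state our answer, diagonalize a non-zero Hermitian $R$ as
\[
R(z,\bar w)=\langle \varphi(z),\varphi(w)\rangle,\qquad \langle y,y'\rangle=\sum_{j=0}^N\pm\, y_j\bar y'_j,
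\]
where the components of $\varphi=(\varphi_0,\dots,\varphi_N)$ are linearly independent polynomials. Let $I$ be the ideal generated by the homogeneous polynomials $g$ with $g\circ\varphi=0$, and let $X\subset\C^{N+1}\setminus\{0\}$ be its set of non-zero common zeros. A \emph{chord} is a plane spanned by linearly independent vectors $y,v$, where $y\in X$ and either $v\in X$ or $dg_y(v)=0$ for all $g\in I$. Projectively, the chords are the secant lines and Zariski tangent lines of the closure of the image of $\varphi$.

\begin{theorem}\label{thm:herm}
For a non-zero Hermitian polynomial $R$ the following are equivalent.
\begin{enumerate}
\item[(i)] $R(z,\bar z)\ge0$ for all $z$, and $R^m$ is a squared norm for some $m\ge1$.
\item[(ii)] $R^m$ is a squared norm for all large $m$.
\item[(iii)] $\langle y,y\rangle>0$ for all $y\in X$, and $\langle\cdot,\cdot\rangle$ is positive definite on every chord.
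\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:main} is self-contained and has two steps. In Section~\ref{sec:smooth} we treat a model of a smooth face. We use the saddle-point method, as in \cite{da03,bes,ms}, but with a Gaussian approximation along the face and a Poisson approximation across it. In Section~\ref{sec:face} we reduce an arbitrary face to this model by giving each indecomposable layer its own new variable. The idea of splitting a negative term into positive ones comes from \cite{ms}, and the indecomposable layers are akin to Handelman's dominant strata \cite{han86}. The new variables remove the need for the counting argument of \cite{ms}. Theorem~\ref{thm:threshold} is proved in Section~\ref{sec:threshold}. In Section~\ref{sec:herm}, which is independent of the others, we deduce Theorem~\ref{thm:herm} from the theorem of Catlin and D'Angelo.

\section{Dealing with a smooth face}\label{sec:smooth}

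Fix a group $\Lambda=\Z^d\times T$ with $T$ finite. For $w\in\C^d$, let $e^w$ be the character $a\mapsto e^{w\cdot\bar a}$. The positive characters are the $e^t$ with $t\in\R^d$. The letter $\chi$ denotes a character of modulus one, and we put $\|\chi\|^2:=\sum_a|\chi^a-1|^2$, where $a$ runs over $T$ and the standard basis of $\Z^d$. Thus $\|e^{i\theta}\|$ is comparable to $|\theta|$ on $[-\pi,\pi]^d$, and $\|\chi\|$ is bounded below when $\chi$ is non-trivial on $T$. For $\phi=\sum c_ax^a\in\R[\Lambda]$ and $r=e^t$ with $\phi(r)>0$, define the \emph{mean}
\[
\mu_\phi(r):=\phi(r)^{-1}\sum c_ar^a\bar a=\nabla_t\log\phi(e^t).
\]

We begin with some consequences of strong positivity. The positive definiteness of the Hessian in the proof goes back to De Angelis \cite[Theorem 6.11]{da94}.

\begin{lemma}\label{lem:strong}
Let $\phi\in\R[\Lambda]$ be strongly positive, and suppose that the differences of elements of its support generate $\Lambda$. Let $E$ be a compact subset of the interior of its Newton polytope. Then each $p\in E$ equals $\mu_\phi(r)$ for exactly one positive character $r$, and these $r$ lie in a compact set. Moreover, there is a $K$ such that for all these $r$ and all $\chi$,
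\[
|\phi(r\chi)|\le\left(1-\|\chi\|^2/K\right)\phi(r).
\]
\end{lemma}

\begin{proof}
Fix $t,v\in\R^d$ with $v\neq0$, and put $h(\zeta)=\log\phi(e^{t+\zeta v})$ for small $\zeta\in\C$. This function is real on the real axis, and $\Re h(\zeta)<h(\Re\zeta)$ off it. So $h$ is not affine. Let $c\zeta^k$, with $k\geq2$ and $c\ne0$, be its first non-affine Taylor term. Letting $\zeta\to0$ along the ray of argument $\omega$ gives $c\cos k\omega\le c\cos^k\omega$. The choice $\omega=\pi/k$ shows that $c>0$, and then $\omega=2\pi/k$ shows that $k=2$. Hence $\log\phi(e^t)$ has positive definite Hessian everywhere.

By Fourier inversion, $|c_a|e^{t\cdot\bar a}\le\max_\chi|\phi(e^t\chi)|=\phi(e^t)$ for each $a$. So there is a $\delta>0$ with $\log\phi(e^t)-p\cdot t\ge\delta|t|-O(1)$, uniformly for $p\in E$. This strictly convex function of $t$ equals $\log\phi(1)$ at $t=0$. It therefore has a unique critical point, which is bounded uniformly in $p$.

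For $\chi$ near $1$, the last inequality follows from Taylor's theorem and the positivity of the Hessian. For the remaining $\chi$ it follows from strong positivity and compactness, since no $\chi\neq1$ is constant on $\supp\phi$.
\end{proof}

Our model is a polynomial in $s\geq0$ further variables $u=(u_1,\dots,u_s)$ over $\R[\Lambda]$, say
\[
\Phi(x,u)=\phi_0(x)+\sum_{\nu=1}^s\phi_\nu(x)u_\nu+(\text{terms of degree at least $2$ in }u).
\]
For $K\ge2$, call $\Phi$ \emph{$K$-regular} if all its coefficients have absolute value at most $K$ and
\[
\phi_0(1)=1,\qquad |\phi_0(\chi)|\le1-\|\chi\|^2/K\ \text{ for all }\chi,\qquad \phi_\nu(1)\ge1/K\ \text{ for }1\le\nu\le s.
\]
We write $[x^ju^\kappa]$ for the extraction of a coefficient.

\begin{lemma}\label{lem:local}
For every finite $B\subset\Lambda\times\Z_{\ge0}^s$ there is a constant $C$ such that the following holds. Let $\Phi$ be $K$-regular with support in $B$, and let $p=\mu_{\phi_0}(1)$. If $j\in\Lambda$ and $\kappa\in\Z_{\ge0}^s$ satisfy
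\[
m\ge K^C\qquad\text{and}\qquad|\bar j-mp|+|\kappa|\le K^{-C}m,
\]
then $[x^ju^\kappa]\Phi^m>0$.
\end{lemma}

\begin{proof}
Put $\eps=K^{-C}$ and $\eta=\eps^{1/4}$. We write $Y\lesssim Z$ for $Y\le K^{O(1)}Z$, where the exponent depends on $\Lambda$ and $B$ but not on $C$. As $K\ge2$, this absorbs constants. A quantity that is $\lesssim\eta$ can be made smaller than any given $K^{-O(1)}$ by taking $C$ large, and we do this repeatedly. If $\kappa_\nu=0$, we set $u_\nu=0$ and discard this variable. So we may assume that $1\le\kappa_\nu\le\eps m$ for all $\nu$.

There is a ball of radius $\gtrsim1$ about the origin of $\C^{d+s}$ on which $|\Phi(e^w,u)-1|\le1/2$. On this ball
\[
L(w,u):=\log\Phi(e^w,u)
\]
is holomorphic, and its derivatives of order at most three are $\lesssim1$. Let $\Sigma$ be the Hessian of $L$ in $w$ at the origin. The bound on $|\phi_0(e^{i\theta})|$ gives $\theta^T\Sigma\theta\gtrsim|\theta|^2$ for $\theta\in\R^d$.

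We first choose the contour. The real map
\[
(t,\rho)\longmapsto\bigl(\nabla_wL,\ \rho_1L_{u_1},\dots,\rho_sL_{u_s}\bigr)(t,\rho)
\]
sends the origin to $(p,0)$. Its Jacobian there is block triangular, with diagonal blocks $\Sigma$ and $\operatorname{diag}(\phi_\nu(1))$. The inverse of this Jacobian, and the second derivatives of the map, are $\lesssim1$. The contraction argument for the inverse function theorem thus gives a real point $(t,\rho)$ with $|(t,\rho)|\lesssim\eps$ and
\begin{equation}\label{eq:saddle}
m\nabla_wL(t,\rho)=\bar j,\qquad m\rho_\nu L_{u_\nu}(t,\rho)=\kappa_\nu .
\end{equation}
Since $L_{u_\nu}(t,\rho)\ge1/(2K)$, we have $0<\rho_\nu\lesssim\kappa_\nu/m$.

By Fourier inversion, $[x^ju^\kappa]\Phi^m$ is a positive multiple of
\[
\int\!\!\int_{[-\pi,\pi]^s}\left(\frac{\Phi(e^t\chi,\rho e^{i\psi})}{\Phi(e^t,\rho)}\right)^{m}\chi^{-j}e^{-i\kappa\cdot\psi}\,d\psi\,d\chi,
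\]
where $d\chi$ is Lebesgue measure on each of the $|T|$ tori of characters of modulus one. Write this as $I_1+I_2$, where $I_1$ is the contribution of $\chi=e^{i\theta}$ with $|\theta|\le\eta$. We do not restrict $\psi$. The integrand of $I_1$ is $e^{E}$, where
\[
E(\theta,\psi):=mL(t+i\theta,\rho e^{i\psi})-mL(t,\rho)-i\bar j\cdot\theta-i\kappa\cdot\psi .
\]
We compare it with $e^M$, and measure the error by $Q$, where
\[
M:=-\frac m2\theta^T\Sigma\theta+\sum_\nu\kappa_\nu\bigl(e^{i\psi_\nu}-1-i\psi_\nu\bigr),\qquad Q:=m|\theta|^2+\sum_\nu\kappa_\nu\psi_\nu^2 .
\]

\begin{claim}\label{cl:taylor}
On the domain of $I_1$ we have $|E-M|\lesssim\eta Q$.
\end{claim}

\begin{proof}
By \eqref{eq:saddle}, the function $\Delta=E-M$ and its gradient vanish at the origin. Put $w=t+i\theta$ and $u=\rho e^{i\psi}$, so that $|(w,u)|\lesssim\eta$. Using \eqref{eq:saddle} again, we compute
\begin{align*}
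\partial_{\theta_a}\partial_{\theta_b}\Delta&=-m\bigl(L_{w_aw_b}(w,u)-\Sigma_{ab}\bigr),\\
\partial_{\theta_a}\partial_{\psi_\nu}\Delta&=-mu_\nu L_{w_au_\nu}(w,u),\\
\partial_{\psi_\nu}\partial_{\psi_{\nu'}}\Delta&=-mu_\nu u_{\nu'}L_{u_\nu u_{\nu'}}(w,u)-\mathbf 1_{\nu=\nu'}\,mu_\nu\bigl(L_{u_\nu}(w,u)-L_{u_\nu}(t,\rho)\bigr).
\end{align*}
Since $m|u_\nu|\lesssim\kappa_\nu\le\eps m$, these are in absolute value $\lesssim\eta m$, $\lesssim\eta\sqrt{m\kappa_\nu}$ and $\lesssim\eta\sqrt{\kappa_\nu\kappa_{\nu'}}$, respectively. The domain is convex, so Taylor's theorem gives the claim.
\end{proof}

Set $V:=m^{-d/2}\prod_\nu\kappa_\nu^{-1/2}$.

\begin{claim}\label{cl:I1}
$\Re I_1\gtrsim V$.
\end{claim}

\begin{proof}
As $1-\cos\psi\ge2\psi^2/\pi^2$ on $[-\pi,\pi]$, we have $\Re M\le-\beta Q$ for some $\beta\gtrsim1$. By Claim~\ref{cl:taylor} we may assume that $|E-M|\le\beta Q/2$, and then $|e^E-e^M|\lesssim\eta Qe^{-\beta Q/2}$. The integral of this bound is $\lesssim\eta V$. On the other hand, the integral of $e^M$ over the domain of $I_1$ is exactly
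\[
\int_{|\theta|\le\eta}e^{-m\theta^T\Sigma\theta/2}\,d\theta\ \prod_\nu\frac{2\pi e^{-\kappa_\nu}\kappa_\nu^{\kappa_\nu}}{\kappa_\nu!}.
\]
This is $\gtrsim V$, by Stirling's formula and the bounds $\|\Sigma\|\lesssim1$ and $\eta\ge m^{-1/2}$.
\end{proof}

\begin{claim}\label{cl:I2}
$|I_2|=O\bigl(\exp(-m^{1/3})\bigr)$.
\end{claim}

\begin{proof}
On the domain of $I_2$ we have $1-|\phi_0(\chi)|\gtrsim\eta^2=\eps^{1/2}$. Also $|\Phi(e^t\chi,\rho e^{i\psi})-\phi_0(\chi)|\lesssim\eps$ and $|\Phi(e^t,\rho)-1|\lesssim\eps$. So the integrand has modulus at most $(1-\eps^{2/3})^m$. This is at most $\exp(-m^{1/3})$, since $\eps\ge1/m$.
\end{proof}

Finally, $K\le m$ and $\kappa_\nu\le m$, so Claim~\ref{cl:I1} gives $\Re I_1\ge m^{-O(1)}$. As $m\ge2^C$, this exceeds the bound of Claim~\ref{cl:I2} when $C$ is large.
\end{proof}

\section{Dealing with an arbitrary face and the proof of Theorem~\ref{thm:main}}\label{sec:face}

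Fix a face $F$ of $P$, and multiply $f$ by a monomial so that $0\in A$ and $\bar 0$ is a vertex of $F$. Choose a linear functional $\ell$ on $G\otimes\R$ that vanishes on $F$ and is positive on $P\setminus F$. It induces a homomorphism $G/\Lambda_F\to\R$, and $\ell(\gamma)>0$ whenever $\gamma\ne0$ and $f_\gamma\ne0$.

Call $\gamma\in S_F$ an \emph{atom} if it is not a sum of two or more elements of $S_F$. By induction on $\ell(\gamma)$, every $\gamma\in S_F$ is a sum of atoms. If $f_F(1)>0$, then $S_F^+\subseteq S_F$, and so
\begin{equation}\label{eq:atoms}
f\text{ has the positive covering property at }F\iff\text{every atom lies in }S_F^+ .
\end{equation}
Characters of a subgroup extend to $G$, and positive characters have positive extensions. We shall use this without comment.

Our first lemma disposes of torsion. If $G=\Z^n$, it holds with $g=f$ and $h=0$.

\begin{lemma}\label{lem:torsion}
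Suppose that $f_F(1)>0$. Then $f=g+h$ with $g,h\in\R[G]$ and $gh=0$, where $g_0=f_F$, the other non-zero layers of $g$ are those indexed by $S_F$, and $g_\gamma(r)=f_\gamma(r)$ for all $\gamma$ and all positive characters $r$. Moreover, $h_\gamma\neq0$ only if $\gamma\ne0$ and $f_\gamma\neq0$.
\end{lemma}

\begin{proof}
Let $T$ be the torsion subgroup of $\Lambda_F$. For each character $\tau$ of $T$, consider the idempotent $\ee_\tau=|T|^{-1}\sum_{a\in T}\tau^{-a}x^a$. Let $\ee$ be the sum of those $\ee_\tau$ with $\ee_\tau f_F\ne0$. This is a real idempotent with $\ee f_F=f_F$. It includes the trivial character, as $f_F(1)\neq0$, so $\ee(r)=1$ for positive $r$.

Each ring $\ee_\tau\C[\Lambda_F]$ is a Laurent polynomial ring, hence a domain, and $\ee_\tau\C[G]$ is a free module over it. Therefore $f_Ff_\gamma=0$ if and only if $\ee f_\gamma=0$. Take $g=\ee f$ and $h=(1-\ee)f$. Since $\ee\in\R[\Lambda_F]$, their layers are $\ee f_\gamma$ and $(1-\ee)f_\gamma$, and all the assertions follow.
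\end{proof}

Now suppose that $f_F$ is strongly positive and that $f$ has the positive covering property at $F$. Let $\gamma_1,\dots,\gamma_s$ be the atoms, choose $b_\nu\in A\cap\gamma_\nu$, and define
\[
\pi\colon\Lambda_F\times\Z_{\ge0}^s\to G,\qquad\pi(j,\kappa)=j+\sum_\nu\kappa_\nu b_\nu .
\]
For each $\gamma\in S_F$ choose $\kappa(\gamma)\in\Z_{\geq 0}^s$ with $\gamma=\sum_\nu\kappa_\nu(\gamma)\gamma_\nu$. The \emph{lift} of $f$ at $F$ is
\[
\Phi(x,u):=f_F(x)+\sum_{\gamma\in S_F}x^{-\pi(0,\kappa(\gamma))}g_\gamma(x)\,u^{\kappa(\gamma)}\ \in\ \R[\Lambda_F][u_1,\dots,u_s].
\]
It has two crucial properties. First, the substitution $u_\nu=x^{b_\nu}$ turns $\Phi$ into $g$. Second, $u^{\kappa(\gamma)}$ has degree one only when $\gamma$ is an atom. So the coefficient of $u_\nu$ in $\Phi$ is $x^{-b_\nu}g_{\gamma_\nu}$, which is positive at every positive character by \eqref{eq:atoms}. For a positive character $r$ of $\Lambda_F$, put
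\[
\Phi_r(x,u):=\Phi(rx,u)/f_F(r).
\]

For a given support $A$, we fix once and for all a Euclidean norm on $G\otimes\R$, from a basis of $G$ modulo torsion. For each face we also fix the monomial, the functional $\ell$ and an isomorphism $\Lambda_F\cong\Z^d\times T$. There are then only finitely many possibilities for the data $\ee$, $S_F$, $b_\nu$, $\kappa(\gamma)$. Constants that depend on these data may thus be taken to depend on $A$ alone.

\begin{lemma}\label{lem:face}
There is a positive integer $C_1=C_1(A)$ such that the following holds. Suppose that $\Phi_r$ is $K$-regular, and let $p=\mu_{f_F}(r)$. If $k\in G$, $m\ge K^{C_1}$ and $|\bar k/m-p|\le K^{-C_1}$, then $[x^k]f^m\ge0$. The inequality is strict if $k$ lies in the image of $\pi$.
\end{lemma}

\begin{proof}
Since $\ell(p)=0$, we have $|\ell(\bar k)|=O(K^{-C_1}m)$. On the support of $h^m$ we have $\ell\ge cm$ for some $c=c(A)>0$. So $[x^k]h^m=0$ if $C_1$ is large. As $f^m=g^m+h^m$, it follows that
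\[
[x^k]f^m=[x^k]g^m=\sum_{\pi(j,\kappa)=k}[x^ju^\kappa]\Phi^m .
\]
In each term, $\sum_\nu\kappa_\nu\ell(\gamma_\nu)=\ell(\bar k)$ with all $\ell(\gamma_\nu)>0$. Hence $|\kappa|=O(K^{-C_1}m)$, and therefore also $|\bar j-mp|=O(K^{-C_1}m)$. The coefficients of $\Phi^m$ and $\Phi_r^m$ have the same signs, so Lemma~\ref{lem:local} shows that every term of the sum is positive.
\end{proof}

Before putting the faces together, we prove that our conditions are necessary.

\begin{lemma}\label{lem:easy}
If $f\neq0$ is eventually non-negative, then for every face $F$, the polynomial $f_F$ is strongly positive and $f$ has the positive covering property at $F$.
\end{lemma}

\begin{proof}
An element of $\C[G]$ is determined by its values at characters, so $\C[G]$ has no non-zero nilpotents. The part of $f^m$ on the face $mF$ is $f_F^m$. For large $m$, therefore, $f_F^m$ is non-zero and has non-negative coefficients. Taking $m$ odd gives $f_F(r)>0$ for positive $r$, and $|f_F(z)|\le f_F(|z|)$ for all $z$.

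Suppose that equality holds at $z$, and put $\omega=z/|z|$. For large $m$, equality in the triangle inequality shows that $\omega^a$ has a constant value $\alpha_m$ on $\supp f_F^m$. Thus $f_F(\omega\zeta)^m=\alpha_mf_F(\zeta)^m$ for every character $\zeta$. Comparing $m$ with $m+1$ gives $f_F(\omega\zeta)=(\alpha_{m+1}/\alpha_m)f_F(\zeta)$ for all $\zeta$. So $\omega^a$ is constant on $\supp f_F$, and $f_F$ is strongly positive.

Now let $\gamma$ be an atom. The layer $(f^m)_\gamma$ is the sum of the products $f_{\delta_1}\cdots f_{\delta_m}$ with $\delta_1+\dots+\delta_m=\gamma$. Applying $\ell$, we see that for large $m$ each non-zero product has a factor $f_0=f_F$. So all its indices lie in $S_F\cup\{0\}$. Since $\gamma$ is an atom,
\[
(f^m)_\gamma=mf_F^{m-1}f_\gamma .
\]
This is non-zero, because it divides $(f_Ff_\gamma)^{m-1}\neq0$, and its coefficients are non-negative. Evaluating at a positive character $r$ gives $f_\gamma(r)>0$. We conclude by \eqref{eq:atoms}.
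\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:easy} it remains to prove sufficiency. Fix a lift at each face. For $D\ge1$, let $K(D)$ be the least $K\ge2$ with the following property: for every face $F$, the polynomial $\Phi_r$ is $K$-regular whenever $\mu_{f_F}(r)$ lies in $F$ at distance at least $1/D$ from all proper faces of $F$. By Lemma~\ref{lem:strong} and the second property of the lift, $K(D)$ is finite. Define
\[
D_0=1,\qquad D_{i+1}=2D_i\lceil K(D_i)\rceil^{C_1}.
\]
We claim that
\begin{equation}\label{eq:threshold}
f^m\text{ has non-negative coefficients for all }m\ge D_{\dim P+1}.
\end{equation}

Let $k\in G$. We may assume that $q:=\bar k/m$ lies in $P$, as otherwise $[x^k]f^m=0$. Let $P_i$ be the union of the $i$-dimensional faces of $P$, and let $i$ be least such that $\dist(q,P_i)\le2/D_{i+1}$. Choose a point $p\in P_i$ nearest to $q$, and an $i$-dimensional face $F$ containing $p$. If $i\ge1$, the minimality of $i$ gives
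\[
\dist(p,P_{i-1})>2/D_i-2/D_{i+1}\ge1/D_i .
\]
So in all cases, Lemma~\ref{lem:strong} gives $p=\mu_{f_F}(r)$ for some $r$, and $\Phi_r$ is $K(D_i)$-regular. Also $|q-p|\le K(D_i)^{-C_1}$ and $m\ge K(D_i)^{C_1}$. The normalizing monomial at $F$ translates $p$ and $q$ by the same vector. Hence Lemma~\ref{lem:face} applies, and $[x^k]f^m\ge0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:full}]
Let $f$ be eventually non-negative. Take $m$, $k$ and $F$ as in the last proof, normalized so that $0$ is a vertex of $F$. Here $g=f$, so the image of $\pi$ is a monoid containing $A$. By Lemma~\ref{lem:face}, $[x^k]f^m>0$ whenever $k\in mP$ is a sum of elements of $A$. This gives the statement about the support. It also shows that the condition on the vertices implies that $f$ is eventually fully positive.

Conversely, let $f$ be eventually fully positive, and translate a given vertex to $0$. A lattice point of the cone spanned by $P$ lies in $mP$ for all large $m$. It therefore lies in the support of some $f^m$, and so is a sum of elements of $A$.
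\end{proof}

\section{Dealing with the threshold and the proof of Theorem~\ref{thm:threshold}}\label{sec:threshold}

\begin{proof}[Proof of the upper bound]
By \eqref{eq:threshold}, it is enough to show that $K(D)\le(HD)^{O(1)}$ for integers $D\geq 1$, with an exponent depending only on $A$.

Fix one of the finitely many systems of data that define the lifts. The coefficients of each $\Phi$ are then linear forms in $c=(c_a)_{a\in A}$ with real algebraic coefficients. Positive characters, characters of modulus one, means and $K$-regularity are all described by polynomial equations and inequalities. So the statement ``$K=K(D)$'' is a first-order formula in $(c,D,K)$ over the ordered field $\R$, and needs no parameters because real algebraic numbers are definable. By the Tarski--Seidenberg theorem, it is equivalent to a Boolean combination of sign conditions on finitely many polynomials $W_l\in\Z[c,D,K]$.

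For given $(c,D)$, the formula holds for only one $K$. Hence some $W_l(c,D,\cdot)$ is not identically zero but vanishes at $K(D)$, since otherwise all the signs would be constant near $K(D)$. When $c$ and $D$ are integral, this polynomial has integer coefficients of size at most $(HD)^{O(1)}$. Cauchy's bound for its roots gives $K(D)\le(HD)^{O(1)}$.
\end{proof}

For the examples, write $x=re^{i\theta}$ and $\delta=r|1-e^{i\theta}|^2$. For $N>0$ we have
\begin{equation}\label{eq:identities}
|1+x|^2=(1+r)^2-\delta,\qquad|Nx-1|^2=(Nr-1)^2+N\delta .
\end{equation}
For the polynomial \eqref{eq:example}, these identities give $|f(x,y)|\le f(r,|y|)-\delta(1-|y|+|y|^2)$. When $\delta=0$, the polynomial $f(r,\cdot)$ has non-negative coefficients, and those of $1,y^2,y^3$ are positive. This proves the strict inequality asserted in the introduction.

\begin{proof}[Proof that $C(A)$ is unbounded]
Fix $d\ge3$, let $N$ be a large integer, and put
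\[
f=N(1+x)^d(1+y^2)+y\,q(x),\qquad q(x)=x^d+(Nx-1)^2 .
\]
Here $q$ is a variant of Mignotte's polynomial with two very close roots. The support of $f$ does not depend on $N$, its Newton polytope is $[0,d]\times[0,2]$, and we may take $H=N^2$.

We check the conditions of Theorem~\ref{thm:main}. By \eqref{eq:identities}, $|1+x|^d\le(1+r)^d-\delta$ and $|q(x)|\le q(r)+N\delta$. Therefore
\[
|f(x,y)|\le f(r,|y|)-N\delta(1-|y|+|y|^2).
\]
Since $f(r,\cdot)$ is a quadratic with positive coefficients, $f$ is strongly positive. Every lattice point on the boundary of the rectangle carries a positive coefficient. This gives strong positivity on the proper faces, and the covering property at the vertices. At each edge the adjacent layer is, up to a monomial, either $q(x)$ or $Nd(1+y^2)+by$ with $b\ge-2N$. It is thus positive at positive characters, which gives the covering property at the edges. So $f$ is eventually non-negative.

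Suppose that $f^m$ has non-negative coefficients. Then so does its coefficient of $y$, which is a positive multiple of $(1+x)^{d(m-1)}q(x)$. This polynomial has degree $dm$, so it has positive imaginary part whenever $0<\arg x<\pi/(dm)$. But $q$ vanishes at $x=(1+w)/N$, where $w$ is the small solution of $w=iN^{-d/2}(1+w)^{d/2}$. This zero has argument $(1+o(1))N^{-d/2}$. Hence $m\ge N^{d/2}/d=H^{d/4}/d$, and so $C(A)\ge d/4$.
\end{proof}

\section{Dealing with Hermitian polynomials and the proof of Theorem~\ref{thm:herm}}\label{sec:herm}

We use the theorem of Catlin and D'Angelo in the form stated in \cite[Section~2]{tt18}. A Hermitian polynomial is \emph{bihomogeneous} if it is homogeneous of the same degree in each of its two sets of variables.

\begin{theorem}[\cite{cd}]\label{thm:cd}
Let $R'$ and $Q$ be bihomogeneous Hermitian polynomials on $\C^{N+1}$, $N\geq1$, with $R'$ non-constant, such that $R'(y,\bar y)>0$ and $Q(y,\bar y)>0$ for $y\ne0$. Suppose that the domain $\{y:R'(y,\bar y)<1\}$ is strongly pseudoconvex, and that
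\[
|R'(y,\bar v)|^2<R'(y,\bar y)R'(v,\bar v)
\]
for all linearly independent $y,v$. Then $(R')^mQ$ is a squared norm for all large $m$.
\end{theorem}

Our plan is to extend a power of $\langle\cdot,\cdot\rangle$ from $X$ to the whole space, in such a way that Theorem~\ref{thm:cd} applies. We identify $\Sym^k\C^{N+1}$ with the dual of the space of forms of degree $k$, so that
\[
y^k(g)=g(y),\qquad(ky^{k-1}v)(g)=dg_y(v).
\]
It carries the induced Hermitian form, for which $\langle y^k,v^k\rangle_k=\langle y,v\rangle^k$. Let $I_k$ be the part of $I$ of degree $k$, and let $U_k\subseteq\Sym^k\C^{N+1}$ be its annihilator.

The next lemma is the version of Theorem~\ref{thm:cd} for singular varieties that we need.

\begin{lemma}\label{lem:singular}
Let $I$ be any homogeneous ideal in $\C[y_0,\dots,y_N]$, $N\ge1$, and define $X$ and its chords as before. Suppose that a Hermitian form $\langle\cdot,\cdot\rangle$ is positive on $X$ and positive definite on every chord. Then for all large $m$ there is a squared norm on $\C^{N+1}$ that agrees with $\langle y,v\rangle^m$ for all $y,v\in X\cup\{0\}$.
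\end{lemma}

\begin{proof}
Choose $k_0\ge2$ so that $I$ is generated by forms of degree less than $k_0$, and fix $k\ge k_0$. Let $\mathcal W$ be the union of the planes $\operatorname{span}(y^k,v^k)$ and $\operatorname{span}(y^k,y^{k-1}v)$ over all linearly independent $y,v\in\C^{N+1}$.

The cone $\mathcal W$ is closed. Indeed, its planes are exactly those spanned by
\[
y^k\qquad\text{and}\qquad\sum_{l=1}^k\binom kl(\cos\tau)^{k-l}(\sin\tau)^{l-1}y^{k-l}v^l,
\]
where $y,v$ are orthonormal for the Euclidean inner product and $\tau\in[0,\pi/2]$. These two vectors are always independent, and they depend continuously on parameters in a compact set.

\begin{claim}\label{cl:chord}
If $\xi\in\mathcal W\cap U_k$ is non-zero, then $\langle\xi,\xi\rangle_k>0$.
\end{claim}

\begin{proof}
If $\xi$ is a multiple of some $y^k$, then $y\in X$ and we are done. Otherwise we test $\xi$ on the products $g\lambda$, where $g\in I_{k-1}$ and $\lambda$ is any linear form.

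If $\xi=\alpha y^k+\beta v^k$ with $\alpha\beta\ne0$, we get $\alpha g(y)\lambda(y)+\beta g(v)\lambda(v)=0$. So $g(y)=g(v)=0$. If $\xi=\alpha y^k+\beta ky^{k-1}v$ with $\beta\ne0$, we get
\[
\bigl(\alpha g(y)+\beta\,dg_y(v)\bigr)\lambda(y)+\beta g(y)\lambda(v)=0 .
\]
So $g(y)=dg_y(v)=0$.

These conclusions pass from $I_{k-1}$ to all of $I$. To see this, multiply each generator of $I$ by a power of a linear form that vanishes at neither $y$ nor $v$. Thus $y$ and $v$ span a chord. The vector $\xi$ lies in the $k$th symmetric power of this chord, on which $\langle\cdot,\cdot\rangle_k$ is positive definite.
\end{proof}

Let $g_1,\dots,g_J$ be a basis of $I_k$. We now use the compactness argument of Finsler's lemma. On the intersection of $\mathcal W$ with the unit sphere, the function $\langle\xi,\xi\rangle_k$ is positive wherever $\sum_l|\xi(g_l)|^2$ vanishes. So for large $t$, the form
\[
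B(\xi,\xi'):=\langle\xi,\xi'\rangle_k+t\sum_l\xi(g_l)\overline{\xi'(g_l)}
\]
is positive definite on every plane of $\mathcal W$.

Put $R_k(y,\bar v):=B(y^k,v^k)$. This bihomogeneous polynomial equals $\langle y,v\rangle^k$ for $y,v\in X\cup\{0\}$. Positivity of $B$ on the planes $\operatorname{span}(y^k,v^k)$ shows that $R_k(y,\bar y)>0$ for $y\ne0$, and gives the strict Cauchy--Schwarz inequality. The Levi form of $\log R_k$ at $y$ in the direction $v$ is the Gram determinant of $y^k$ and $ky^{k-1}v$ with respect to $B$, divided by $R_k(y,\bar y)^2$. It is therefore positive for $v\notin\C y$. By Euler's identity, $y$ is not a complex tangent vector of $\{R_k=1\}$ at $y$. So $\{R_k<1\}$ is strongly pseudoconvex.

By Theorem~\ref{thm:cd}, $R_{k_0}^mR_k$ is a squared norm for all $k_0\le k<2k_0$ and all large $m$. It restricts to $\langle y,v\rangle^{k_0m+k}$, and every large integer has the form $k_0m+k$.
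\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:herm}]
If $N=0$, then $R(z,\bar z)=\pm|\varphi_0(z)|^2$ and the result is clear. So let $N\ge1$. To deduce (ii) from (iii), substitute $y=\varphi(z)$ and $v=\varphi(w)$ in Lemma~\ref{lem:singular}. To deduce (i) from (ii), take an odd power.

Now assume (i). The set $X\cup\{0\}$ is the Zariski closure of the constructible set $\{\lambda\varphi(z):\lambda\in\C,\ z\in\C^n\}$, and hence also its Euclidean closure. So $\langle y,y\rangle\ge0$ on $X$. By the definition of $I$, the space $U_m$ is spanned by the vectors $\varphi(z)^m$. As $R^m$ is a squared norm, $\langle\cdot,\cdot\rangle_m$ is positive semidefinite on $U_m$. The Cauchy--Schwarz inequality then shows that, for $\xi\in U_m$,
\begin{equation}\label{eq:star}
\langle\xi,\xi\rangle_m>0\quad\text{whenever the polynomial }z\mapsto\langle\varphi(z)^m,\xi\rangle_m\text{ is non-zero.}
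\end{equation}
Write $y^*(z):=\langle\varphi(z),y\rangle$. The map $y\mapsto y^*$ is conjugate-linear, and it is injective because the $\varphi_j$ are linearly independent. We apply \eqref{eq:star} three times.

First, let $y\in X$ and $\xi=y^m$. The polynomial in \eqref{eq:star} is $(y^*)^m\ne0$. So $\langle y,y\rangle^m>0$, and hence $\langle y,y\rangle>0$.

Second, let $y,v\in X$ be independent. Then $y^*/v^*$ is a non-constant rational function, so $(y^*)^m$ and $(v^*)^m$ are independent. Thus $\langle\cdot,\cdot\rangle_m$ is positive definite on $\operatorname{span}(y^m,v^m)$. This gives $|\langle y,v\rangle|^{2m}<\langle y,y\rangle^m\langle v,v\rangle^m$, so the chord is positive definite.

Third, let $y\in X$, let $v\notin\C y$, and suppose that $dg_y(v)=0$ for all $g\in I$. By Euler's identity we may subtract a multiple of $y$ from $v$, so assume that $\langle y,v\rangle=0$. The vector $\xi=y^{m-1}v$ lies in $U_m$, and its polynomial is $(y^*)^{m-1}v^*\ne0$. Hence
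\[
0<\langle\xi,\xi\rangle_m=\frac1m\langle y,y\rangle^{m-1}\langle v,v\rangle .
\]
So $\langle v,v\rangle>0$, and this chord is positive definite as well. This proves (iii).
\end{proof}

\end{document}
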